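\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[left=2.5cm, right=2.5cm, top=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\im}{Im}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title[Lower bounds for the modified Szpiro ratio]{A uniform proof of the lower bounds for the modified Szpiro ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
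Barrios proved that if an elliptic curve $E/\Q$ has a rational torsion subgroup isomorphic to $T$, then its modified Szpiro ratio exceeds an explicit number $l_T$, and that $l_T$ is optimal. We give a short proof that treats the fifteen groups $T$ together and needs no computer verification. The inequality comes from averaging the local decomposition of the canonical height over the pairs that generate $T$. Optimality comes from a count of cusps and the spacing of fractions.
\end{abstract}

\maketitle

\section{Introduction}

The $ABC$ Conjecture compares the size of a coprime solution of $a+b=c$ with the product of the primes dividing $abc$. For an elliptic curve $E/\Q$, the corresponding quantities are the \textit{naive height} $H_E=\max\{|c_4|^3,c_6^2\}$, computed on a global minimal model, and the conductor $N_E>1$. They are compared by the \textit{modified Szpiro ratio}
\[
\sigma_m(E)=\frac{\log H_E}{\log N_E}.
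\]
The $ABC$ Conjecture amounts to the assertion that $\limsup\sigma_m(E)\le 6$ \cite{Oes}. This article concerns the opposite direction, where Barrios obtained the following result.

\begin{mainthm}[{Barrios \cite[Theorem 1]{Bar}}]\label{Thm1}
Let $T$ and $l_T$ be as in the table below. Every elliptic curve $E/\Q$ with $T\hookrightarrow E(\Q)_{\mathrm{tors}}$ satisfies $\sigma_m(E)>l_T$, and $l_T$ cannot be replaced by a larger number.
\[
{\setlength{\arraycolsep}{.12cm}
\begin{array}{ccccccccc}\hline
T & C_1 & C_2 & C_3,C_2\times C_2 & C_4 & C_5,C_6,C_2\times C_4 & C_7,C_8,C_2\times C_6 & C_9,C_{10} & C_{12},C_2\times C_8\\\hline
l_T & 1 & 3/2 & 2 & 12/5 & 3 & 4 & 9/2 & 24/5\\\hline
\end{array}}
\]
\end{mainthm}

\noindent Here $C_n$ is cyclic of order $n$, and by Mazur's theorem \cite{Maz} no other torsion groups occur. We prove the inequality as Theorem~\ref{lower} and its sharpness as Theorem~\ref{sharp}.

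The proof in \cite{Bar} works through parameterized families, one for each nontrivial $T$. It draws on the classification of their minimal models \cite{BarMin} and of their conductor exponents \cite{BarRoy} to find, in each case, a polynomial $\delta$ in the parameters with $N_E\le|\delta|$. The inequalities $|\delta|^{l_T}<H_E$ are then verified by computer. Sharpness rests on fifteen further families and a theorem of Booker and Browning \cite{BB} on squarefree values of polynomials.

We keep the two-step outline of \cite{Bar}, but replace the polynomials by one quantity $\delta_T(E)$, a weighted product of the discriminants of the quotients $E/\langle P\rangle$ for $P\in T$. The starting point is that
\[
1/l_T\ \text{ is the mean of }\ 1/(\text{order of }P)\ \text{ over the pairs $(P,Q)$ that generate $T$.}
\]
In Section~\ref{sec:cond} we deduce $N_E\le\delta_T(E)$ from Ogg's formula and the vanishing of the canonical height on $T$. No conductor exponent has to be computed, and the primes $2$ and $3$ need no separate treatment. In Section~\ref{sec:height} we prove $\delta_T(E)^{l_T}<H_E$, using only the product formula for the discriminant, the expansions of $E_4$ and $E_6$, and the fact that the points of $T$ are real. Thus the lower bound uses no parameterization at all. In Section~\ref{sec:main} we prove sharpness. We need only that certain binary forms take values with large radical, and this is much easier than finding squarefree values.

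The tools have the following sources. Averaging local heights over torsion points is the method of Hindry and Silverman \cite{HS}, who used it to bound the number of torsion points in terms of the Szpiro ratio; see also Petsche \cite{Pet}. Lemma~\ref{distribution} is the classical distribution relation, studied in Arakelov theory by Szpiro and by de Jong \cite{dJ}. For $T=C_n$ with $n\le 8$, the modular form underlying $\delta_T$ is one of the eta products of \cite{DKM}. Lemma~\ref{radical} is an easy variant of the counting arguments of Gouv\^ea and Mazur \cite{GM} and Greaves \cite{Gre}. The later work closest to the sharpness statement is that of Chan \cite{Chan}. She showed by sieve methods that almost all curves with torsion $T$ have ordinary Szpiro ratio near $l_T$, and she interpreted $l_T$ as the degree of a discriminant form divided by its number of distinct zeros. We use that interpretation in Lemma~\ref{families}. Related counts by conductor appear in \cite{BS}.

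\subsection{Notation and terminology}\label{sec:not}

We write $\Delta_E=(c_4^3-c_6^2)/1728$ for the minimal discriminant of $E$. For a lattice $L=\omega(\Z+\tau\Z)$ with $\im\tau>0$, put $q=e^{2\pi i\tau}$ and
\begin{equation}\label{product}
\Delta(L)=(2\pi/\omega)^{12}\,q\prod_{n\ge1}(1-q^n)^{24}.
\end{equation}
Let $\Lambda$ be the period lattice of the invariant differential of a global minimal model of $E$. The identification $E(\C)=\C/\Lambda$ respects complex conjugation. If $\Lambda=\omega(\Z+\tau\Z)$, then
\[
\Delta_E=\Delta(\Lambda),\qquad c_4=(2\pi/\omega)^4E_4,\qquad c_6=(2\pi/\omega)^6E_6,
\]
where $E_4=1+240\sum\sigma_3(n)q^n$ and $E_6=1-504\sum\sigma_5(n)q^n$.

For a prime $p$, let $\Phi_p$ be the geometric component group of the N\'eron model, and let $r_p+1$ be the number of geometric components of the special fiber of the minimal regular model. Ogg's formula \cite[IV.11.1]{Sil}, valid for every $p$, reads
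\begin{equation}\label{ogg}
v_p(N_E)=v_p(\Delta_E)-r_p.
\end{equation}

Let $\lambda_\infty$ and $\lambda_p$ be the N\'eron local heights, normalized as in \cite[Chapter VI]{Sil}. We use three standard facts about them. First, they add up to the canonical height \cite[VI.2.1]{Sil}, so
\begin{equation}\label{sumzero}
\lambda_\infty(R)+\sum_p\lambda_p(R)=0\qquad\text{for }0\ne R\in E(\Q)_{\mathrm{tors}}.
\end{equation}
Second, if $\Lambda=\omega(\Z+\tau\Z)$, $x\in\R\setminus\Z$ and $u=e^{2\pi ix}$, then by \cite[VI.3.4]{Sil},
\begin{equation}\label{archheight}
\lambda_\infty(x\omega)=-\tfrac1{12}\log|q|-\log|1-u|-\sum_{n\ge1}\log\left|(1-q^nu)(1-q^nu^{-1})\right|.
\end{equation}
Third, on a minimal model every nonzero $R\in E(\Q_p)$ satisfies
\begin{equation}\label{finheight}
12\lambda_p(R)=6\log\max\{1,|x(R)|_p\}+\bigl(v_p(\Delta_E)-6\kappa_p(R)\bigr)\log p,
\end{equation}
where $\kappa_p(R)$ depends only on the image of $R$ in $\Phi_p$. It is $0$ when that image is trivial, and otherwise it is given by the following table; see \cite{CPS} or \cite[Table 1]{MS}. For type $\mathrm I_e$, the integer $0<i<e$ is the image of $R$ in $\Phi_p=\Z/e\Z$.
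\begin{equation}\label{kodaira}
\begin{array}{ccccccc}\hline
\text{type} & \mathrm I_e & \mathrm{III} & \mathrm{IV} & \mathrm I_k^* & \mathrm{IV}^* & \mathrm{III}^*\\\hline
|\Phi_p| & e & 2 & 3 & 4 & 3 & 2\\
r_p & e-1 & 1 & 2 & k+4 & 6 & 7\\
\kappa_p & i(e-i)/e & 1/2 & 2/3 & 1\text{ or }(k+4)/4 & 4/3 & 3/2\\\hline
\end{array}
\end{equation}

Finally, let $S(T)$ be the set of ordered pairs $(P,Q)$ that generate $T$, and let $o(P)$ be the order of $P$. For a function $f$ on $T$ and a divisor $d$ of $|T|$, set
\[
\Av_T f(P)=\frac1{|S(T)|}\sum_{(P,Q)\in S(T)}f(P),\qquad
\nu_d=\frac{\#\{(P,Q)\in S(T): o(P)=d\}}{d},\qquad \nu=\sum_d\nu_d.
\]
A point $P$ of order $d$ has $d\,\varphi(|T|/d)$ partners $Q$ if $T/\langle P\rangle$ is cyclic, and none otherwise. Hence $\nu_d=\varphi(d)\varphi(n/d)$ for $T=C_n$. For $T=C_2\times C_{2n}$, the quotient is cyclic exactly when $P\notin2T$, and the nonzero $\nu_d$ for $n=1,2,3,4$ are respectively
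\[
\nu_2=3;\qquad \nu_2=\nu_4=4;\qquad \nu_2=\nu_6=6;\qquad \nu_2=\nu_8=8,\ \ \nu_4=4.
\]

\begin{lemma}\label{pairs}
Let $T$ be one of the fifteen groups of Theorem~\ref{Thm1}.
\begin{enumerate}
\item We have $\nu_d=\nu_{|T|/d}\le8$ and $\Av_T o(P)^{-1}=\nu/|S(T)|=1/l_T$.
\item If $T=C_n$, then $\Av_T o(P)^{-2}=1/n$.
\item Let $P\mapsto\bar P$ be a homomorphism of $T$ onto a group $G$ that is cyclic or $C_2\times C_2$. Then $\Av_Tf(\bar P)=\Av_Gf(P)$ for every function $f$ on $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is read off from the values of $\nu_d$ and $|S(T)|=\sum d\nu_d$. For $T=C_1,\dots,C_{10},C_{12}$, the fractions $|S(T)|/\nu$ are
\[
\frac11,\ \frac32,\ \frac84,\ \frac{12}5,\ \frac{24}8,\ \frac{24}8,\ \frac{48}{12},\ \frac{48}{12},\ \frac{72}{16},\ \frac{72}{16},\ \frac{96}{20},
\]
and for the four noncyclic groups they are $6/3$, $24/8$, $48/12$, $96/20$.

(2) Replacing $d$ by $n/d$ gives $\sum\nu_d/d=\frac1n\sum d\nu_d$.

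(3) The map $S(T)\to S(G)$ commutes with the action of $\mathrm{SL}_2(\Z)$ on pairs. This action is transitive on $S(G)$, so all fibers have the same size.
\end{proof}

\section{An Upper Bound on the Conductor of \texorpdfstring{$E$}{E}}\label{sec:cond}

In this section and the next, we fix $E/\Q$ and a subgroup $T\subseteq E(\Q)$ as in Theorem~\ref{Thm1}. For $P\in T$, let $\Lambda_P\supseteq\Lambda$ be the lattice with $\Lambda_P/\Lambda=\langle P\rangle$. Define $\delta_T(E)$ by
\[
\log\delta_T(E)=\Av_T\frac{\log|\Delta(\Lambda_P)|}{o(P)}.
\]
To compare it with $N_E$, we sum each local height over $\langle P\rangle$.

\begin{lemma}\label{distribution}
For $P\in T$, we have $12\sum_{0\ne R\in\langle P\rangle}\lambda_\infty(R)=\log|\Delta_E|-\log|\Delta(\Lambda_P)|$.
\end{lemma}

\begin{proof}
Let $d=o(P)$. Since $\Lambda_P/\Lambda$ is cyclic, we can write $\Lambda=\omega(\Z+\tau\Z)$ and $\Lambda_P=(\omega/d)(\Z+d\tau\Z)$. In \eqref{archheight}, $u$ then runs over the $d$-th roots of unity other than $1$. For these, $\prod(1-u)=d$ and $\prod(1-q^nu)=(1-q^{dn})/(1-q^n)$. The left side is therefore
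\[
-(d-1)\log|q|-12\log d-24\sum_{n\ge1}\log\left|\frac{1-q^{dn}}{1-q^n}\right|,
\]
which equals the right side by \eqref{product}.
\end{proof}

\begin{lemma}\label{local}
Let $K_p(P)$ be the mean of $6\kappa_p$ on $\langle P\rangle$. Then $\Av_TK_p(P)\le r_p$ for every prime $p$.
\end{lemma}

\begin{proof}
Let $\bar P$ and $G$ be the images of $P$ and $T$ in $\Phi_p$. If $G$ is trivial, then $K_p=0$, so assume it is not. The group $G$ is cyclic or $C_2\times C_2$, so Lemma~\ref{pairs}(3) applies.

\textbf{Case 1.} The reduction has type $\mathrm I_e$. If $\bar P$ has order $k$, then
\[
K_p(P)=\frac{6e}{k^3}\sum_{j=0}^{k-1}j(k-j)=e\left(1-\frac1{k^2}\right).
\]
By Lemma~\ref{pairs}(2), $\Av_TK_p(P)=e-e/|G|\le e-1=r_p$.

\textbf{Case 2.} The reduction is additive. Then \eqref{kodaira} shows that $\kappa_p\le r_p/|\Phi_p|\le r_p/|G|$. As $\kappa_p$ vanishes on the identity component, Lemma~\ref{pairs}(1) gives
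\[
\Av_TK_p(P)\le\frac{6r_p}{|G|}\Av_T\left(1-\frac1{o(\bar P)}\right)=\frac{6(1-1/l_G)}{|G|}\,r_p.
\]
For $G=C_2,\ C_3,\ C_2\times C_2,\ C_4$, the numerator is $2,\ 3,\ 3,\ 7/2$, which is at most $|G|$.
\end{proof}

\begin{proposition}\label{conductor}
We have $N_E\le\delta_T(E)$.
\end{proposition}

\begin{proof}
Let $P\in T$ have order $d$, and sum \eqref{sumzero} over the nonzero $R\in\langle P\rangle$. Use Lemma~\ref{distribution} and \eqref{finheight}, discarding the first term of the latter, which is nonnegative. This gives
\[
\log|\Delta(\Lambda_P)|-\log|\Delta_E|\ \ge\ (d-1)\log|\Delta_E|-d\sum_pK_p(P)\log p,
\]
that is,
\[
\frac{\log|\Delta(\Lambda_P)|}{o(P)}\ge\sum_p\bigl(v_p(\Delta_E)-K_p(P)\bigr)\log p.
\]
Now apply $\Av_T$. By Lemma~\ref{local} and \eqref{ogg},
\[
\log\delta_T(E)\ge\sum_p\bigl(v_p(\Delta_E)-r_p\bigr)\log p=\log N_E.\qedhere
\]
\end{proof}

\section{The Naive Height of \texorpdfstring{$E$}{E}}\label{sec:height}

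We now show that $\delta_T(E)^{l_T}<H_E$. For a lattice $L$ of covolume $V(L)$, consider the scale-invariant quantities
\[
y(L)=\max_{0\ne\omega\in L}\frac{V(L)}{|\omega|^2},\qquad g(L)=\left(\frac{V(L)}{4\pi^2}\right)^6|\Delta(L)|.
\]
If $L=\omega(\Z+\tau\Z)$ with $\tau$ in the standard fundamental domain, then $y(L)=\im\tau\ge\sqrt3/2$. We normalize the naive height in the same way, by putting $h=(V(\Lambda)/4\pi^2)^6H_E$.

\begin{lemma}\label{estimates}
\begin{enumerate}
\item Every lattice $L$ satisfies $g(L)<0.0021$ and $g(L)<3\,y(L)^{-12}$.
\item We have $h>1.4$ and $h>y(\Lambda)^6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\tau$ in the fundamental domain, and put $y=\im\tau$ and $\psi(y)=y^6e^{-2\pi y}$. By \eqref{product}, $g(L)=\psi(y)\prod|1-q^n|^{24}$. Since $|q|\le e^{-\pi\sqrt3}<0.00434$, the logarithm of the product has absolute value at most $24|q|/(1-|q|)^2<\log(10/9)$. Hence
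\begin{equation}\label{twosided}
\tfrac9{10}\,\psi(y)<g(L)<\tfrac{10}9\,\psi(y).
\end{equation}

(1) The maximum of $y^ke^{-2\pi y}$ on $y>0$ is $(k/(2\pi e))^k$. This is less than $0.00189$ for $k=6$ and less than $2.7$ for $k=18$. Now use \eqref{twosided}.

(2) Take $L=\Lambda$. From $1728\Delta_E=c_4^3-c_6^2$ we get $h\ge864\,g(\Lambda)$. The function $\psi$ is log-concave and exceeds $0.00181$ at $\sqrt3/2$ and at $1.06$. So
\[
h>864\cdot0.9\cdot0.00181>1.4\qquad\text{if }y\le1.06.
\]
Suppose next that $y>1$. As $j(\tau)$ is real, $\tau$ lies on the imaginary axis or on a vertical side of the fundamental domain, so $q$ is real. If $q>0$, then $E_4>1$. If $q<0$, then $E_6-1$ is an alternating series with positive first term. Its terms decrease in size, since $\sigma_5(n+1)<2(n+1)^5\le64\sigma_5(n)$, and so $E_6>1$. Thus
\[
h=y^6\max\{|E_4|^3,|E_6|^2\}>y^6\qquad\text{if }y>1.
\]
Since $1<1.4<1.06^6$, the last two displays give both inequalities for all $y$.
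\end{proof}

The next lemma says that dividing by a real point of large order cannot take one nearly round lattice to another. Let $E(\R)^0$ be the identity component of $E(\R)$, which is the image of $\R$ in $\C/\Lambda$.

\begin{lemma}\label{real}
For $P\in T$, we have $y(\Lambda)\,y(\Lambda_P)\ge o(P)/4$. If $T$ is not cyclic and $P\in E(\R)^0$, then $y(\Lambda)\,y(\Lambda_P)\ge o(P)$.
\end{lemma}

\begin{proof}
The lattice $\Lambda$ contains a nonzero real number, so $\Lambda_P$ has a basis $\alpha,z$ with $\alpha>0$ and $t=\im z>0$. Then $V(\Lambda)=o(P)\alpha t$ and $y(\Lambda_P)\ge t/\alpha$. Since $z$ represents a real point, $2it=z-\bar z$ lies in $\Lambda$. Hence $y(\Lambda)\ge o(P)\alpha/(4t)$, which proves the first claim.

If $T$ is not cyclic, then $E[2]$ is real, so $\Lambda=(\Lambda\cap\R)\oplus(\Lambda\cap i\R)$. If also $P\in E(\R)^0$, then $z\in\R+\Lambda$. Thus $it\in\Lambda$ and $y(\Lambda)\ge o(P)\alpha/t$.
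\end{proof}

\begin{proposition}\label{height}
We have $\delta_T(E)^{l_T}<H_E$.
\end{proposition}

\begin{proof}
Give the pair $(P,Q)\in S(T)$ the weight $w_P=1/(\nu\,o(P))$. The pairs with $o(P)=d$ have total weight $\nu_d/\nu$. So the weights sum to $1$, and the symmetry $\nu_d=\nu_{|T|/d}$ gives $\prod o(P)^{w_P}=|T|^{1/2}$. Since $l_T=|S(T)|/\nu$ and $V(\Lambda)=o(P)V(\Lambda_P)$,
\begin{equation}\label{ratio}
\frac{\delta_T(E)^{l_T}}{H_E}=\prod_{(P,Q)}\left(\frac{|\Delta(\Lambda_P)|}{H_E}\right)^{w_P}=|T|^3\prod_{(P,Q)}\left(\frac{g(\Lambda_P)}h\right)^{w_P}.
\end{equation}
Write $h=1.4s$, so that $s>1$, and let $m>0$. By Lemma~\ref{estimates},
\begin{align*}
g(\Lambda_P)/h&<0.0015\,s^{-1} &&\text{for every }P,\\
g(\Lambda_P)/h&<3h/m^{12}<0.0015\,s\,(2/m)^{12} &&\text{if }y(\Lambda)\,y(\Lambda_P)\ge m.
\end{align*}
Suppose that the pairs with $y(\Lambda)\,y(\Lambda_P)\ge m$ have total weight at least $\theta$, where $0<\theta\le1/2$. In \eqref{ratio}, use the second bound with total exponent $\theta$ and the first with total exponent $1-\theta$. As $s^{2\theta-1}\le1$, we obtain
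\begin{equation}\label{final}
\delta_T(E)^{l_T}/H_E<0.0015\,|T|^3\,(2/m)^{12\theta}.
\end{equation}

\textbf{Case 1.} $T=C_n$. The pairs with $o(P)=n$ have total weight $\varphi(n)/\nu$, which is at least $1/5$ by the list in the proof of Lemma~\ref{pairs}. By Lemma~\ref{real} we may take $m=n/4$ and $\theta=1/5$. The right side of \eqref{final} is then $0.0015\,n^3(8/n)^{12/5}$. This increases with $n$, and at $n=12$ it is $2.592\,(2/3)^{12/5}$, which is less than $1$ because $2.6^5<119<(3/2)^{12}$.

\textbf{Case 2.} $T$ is not cyclic. The subgroup $T\cap E(\R)^0$ is cyclic of index at most $2$, so it has order $m=|T|/2$. The pairs in which $P$ generates it have total weight $\varphi(m)/\nu$, which is $1/3$, $1/4$, $1/6$ or $1/5$. By Lemma~\ref{real} we may take this $m$ and $\theta=1/6$. The right side of \eqref{final} is then $0.024\,|T|<1$.
\end{proof}

\section{The Lower Bounds and Their Sharpness}\label{sec:main}

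\begin{theorem}\label{lower}
If $T\hookrightarrow E(\Q)_{\mathrm{tors}}$, then $\sigma_m(E)>l_T$.
\end{theorem}

\begin{proof}
By Propositions~\ref{conductor} and~\ref{height}, $N_E^{l_T}\le\delta_T(E)^{l_T}<H_E$.
\end{proof}

Sharpness requires two lemmas. We write $\rad n$ for the product of the primes dividing a nonzero integer $n$.

\begin{lemma}\label{radical}
Let $f\in\Z[a,b]$ be a nonzero binary form with $\rho$ distinct zeros in $\PP^1(\C)$, whose irreducible factors over $\Q$ have degree at most $4$. For all large $X$, there are coprime integers $1\le a\le b\le X$ with $f(a,b)\ne0$ and $\rad f(a,b)\gg_fX^\rho$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_r$ be the distinct primitive irreducible factors of $f$; their degrees add up to $\rho$. Fix a closed interval $I\subset(0,1)$ of positive length on which $f(t,1)$ has no zero. Let $\mathcal A$ be the set of coprime pairs $(a,b)$ with $X/2\le b\le X$ and $a/b\in I$. Then $|\mathcal A|\gg X^2$, and $|f_i(a,b)|\asymp X^{\deg f_i}$ on $\mathcal A$.

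As $f_i$ has no repeated zero, Hensel's lemma shows that it has $O(1)$ zeros in $\PP^1(\Z/p^k\Z)$, uniformly in $p$ and $k$. If two distinct pairs in $\mathcal A$ give the same point of $\PP^1(\Z/p^k\Z)$, then $p^k$ divides $ab'-a'b\ne0$, so $|a/b-a'/b'|\ge p^k/X^2$. Therefore $p^k$ divides $f_i(a,b)$ for $O(X^2/p^k+1)$ pairs in $\mathcal A$, and
\[
\sum_{(a,b)\in\mathcal A}\ \sum_{i=1}^r\log\frac{|f_i(a,b)|}{\rad f_i(a,b)}\ \ll\sum_{\substack{p^k\ll X^4\\k\ge2}}\left(\frac{X^2}{p^k}+1\right)\log p\ \ll\ X^2.
\]
The last step uses Chebyshev's bound $\sum_{p^k\le Y,\,k\ge2}\log p\ll Y^{1/2}$. Hence the inner sum on the left is $O(1)$ for some pair, and for that pair $\prod_i\rad f_i(a,b)\gg X^\rho$. A prime dividing two of the $f_i(a,b)$ divides one of the fixed nonzero resultants of the $f_i$, so $\rad f(a,b)\gg X^\rho$.
\end{proof}

\begin{lemma}\label{families}
For each $T$, there is a Weierstrass equation $F_T$ over $\Z[a,b]$ with the following properties.
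\begin{enumerate}
\item Its invariants $c_4,c_6,\Delta$ are binary forms of degrees $\mu/3,\mu/2,\mu$ for some $\mu>0$, and $c_4$ and $\Delta$ have no common zero in $\PP^1(\C)$.
\item The form $\Delta$ has $\mu/l_T$ distinct zeros, and its irreducible factors over $\Q$ have degree at most $4$.
\item If $a,b$ are integers with $b\,\Delta(a,b)\ne0$, then $T\hookrightarrow F_T(a,b)(\Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|T|\le4$, take the following equations, where $B=a^2+b^2$. For $T=C_2,C_3,C_4$, the point $(0,0)$ generates $T$.
\[
\begin{array}{cccc}\hline
T & F_T & c_4 & \Delta\\\hline
C_1 & y^2=x^3-3a^2x+2b^3 & 144a^2 & 1728(a^6-b^6)\\
C_2 & y^2=x^3+ax^2+Bx & 16(a^2-3B) & 16B^2(a^2-4B)\\
C_3 & y^2+axy+(a^3+b^3)y=x^3 & -a(23a^3+24b^3) & -(a^3+b^3)^3(26a^3+27b^3)\\
C_4 & y^2+axy+aBy=x^3+Bx^2 & a^4-16a^2B+16B^2 & a^2B^4(a^2-16B)\\
C_2\times C_2 & y^2=x(x-a)(x+b) & 16(a^2+ab+b^2) & 16a^2b^2(a+b)^2\\\hline
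\end{array}
\]

Now let $|T|\ge5$. We use the classical fact that, for these ten groups, the pairs $(E,\,T\hookrightarrow E)$ have a fine moduli space which is an open subset of $\PP^1_\Q$ (see \cite{Kub}). Let $\mathcal E/\Q(t)$ be the universal curve; we do not need its equation. At an additive place of residue characteristic $0$, torsion injects into a component group of order at most $4$. So $\mathcal E$ is semistable at every point of $\PP^1$.

Choose a model $y^2=x^3+A_4(t)x+A_6(t)$ with $A_4,A_6\in\Z[t]$ that is minimal over $\Q[t]$. Let $k$ be least with $\deg A_4\le4k$ and $\deg A_6\le6k$, and obtain $F_T$ by homogenizing $A_4$ and $A_6$ in these degrees, with $t=a/b$. This model is minimal at every point of $\PP^1$, so semistability gives (1) with $\mu=12k$. Property (3) follows by specialization.

By (1), the zeros of $\Delta$ are the poles of $j=c_4^3/\Delta$, with the same multiplicities. We count them by monodromy. A general fiber of $j$ is the set of injections $T\to(\Q/\Z)^2$ modulo $\pm1$, which by duality is $S(T)/\{\pm1\}$. The monodromy $\tau\mapsto\tau+1$ around $j=\infty$ acts, in a suitable basis, by $(P,Q)\mapsto(P,Q+P)$. On $S(T)$ it has $\nu_d$ orbits of length $d$. No orbit is stable under $-1$, since that would give $2P=0$ and $2Q\in\langle P\rangle$, and hence $|T|\le4$. So $\Delta$ has $\nu_d/2$ zeros of multiplicity $d$. By Lemma~\ref{pairs}(1), $\mu=|S(T)|/2$ and the number of distinct zeros is $\nu/2=\mu/l_T$. Conjugate zeros have equal multiplicity, so each irreducible factor has degree at most $\max_d\nu_d/2\le4$.
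\end{proof}

\begin{theorem}\label{sharp}
For each $T$, there is a sequence of elliptic curves $E/\Q$ with $T\hookrightarrow E(\Q)_{\mathrm{tors}}$ along which $N_E\to\infty$ and $H_E\ll N_E^{l_T}$. In particular, $\sigma_m(E)\to l_T$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{radical} to the discriminant $\Delta$ of $F_T$, and let $E=F_T(a,b)$. This model is integral, so $H_E\ll X^\mu$. If a prime divides $\Delta(a,b)$ but not the resultant of the forms $c_4$ and $\Delta$, then it does not divide $c_4(a,b)$, and so $E$ has multiplicative reduction there. Hence $N_E\gg\rad\Delta(a,b)\gg X^{\mu/l_T}$. Let $X\to\infty$ and use Theorem~\ref{lower}.
\end{proof}

This completes the proof of Theorem~\ref{Thm1}. The bounds remain sharp when the torsion subgroup is prescribed exactly.

\begin{corollary}
For each $T$, the infimum of $\sigma_m(E)$ over the curves with $E(\Q)_{\mathrm{tors}}\cong T$ is $l_T$.
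\end{corollary}

\begin{proof}
The table in Theorem~\ref{Thm1} shows that $l_{T'}>l_T$ whenever $T$ is a proper subgroup of $T'$. By Mazur's theorem and Theorem~\ref{lower}, all but finitely many curves in the sequence of Theorem~\ref{sharp} therefore have torsion subgroup $T$.
\end{proof}

\end{document}
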